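\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GP}{G\hspace{-0.2mm}P}
\newcommand{\sqgl}{\sqrt{\mathfrak{gl}_n}}
\newcommand{\sqq}{\sqrt{\mathfrak{q}_n}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HW}{\mathsf{HW}}
\newcommand{\SLW}{\mathsf{SLW}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\revrow}{\mathsf{revrow}}
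\newcommand{\rect}{\mathsf{rect}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\SW}{\mathsf{SetWord}_{m,n}}
\newcommand{\SDT}{\mathsf{SetDecTab}}
\newcommand{\lp}{\texttt{(}}
\newcommand{\rp}{\texttt{)}}

\begin{document}

\title{Lascoux positivity and $\GP$-positivity for normal square root crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg, Tong, and Yu proved that the character of a finite normal square root crystal is a sum of symmetric Grothendieck polynomials. We prove the conjectured nonsymmetric refinement and the conjectured shifted analogue of their theorem. The character of every square root Demazure crystal is an explicit sum of Lascoux polynomials, one for each highest weight element. The character of every finite normal square root crystal of queer type is an explicit sum of $K$-theoretic Schur $P$-polynomials. From the second result we deduce the conjecture of Cho and Ikeda that set-valued decomposition tableaux generate the $K$-theoretic Schur $P$-functions, along with a Littlewood--Richardson rule in terms of these tableaux.
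\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix a positive integer $n$ and let $[n]=\{1,\dots,n\}$. A \emph{set-valued word} is a tuple $S=(S_1,\dots,S_m)$ of subsets of $[n]$. Its \emph{weight} $\wt(S)\in\NN^n$ records how many of these sets contain each letter, and a finite set $X$ of words has \emph{character} $\ch(X)=\sum_{S\in X}x^{\wt(S)}$. Yu \cite{Yu} defined operators $e_i$ and $f_i$ on the set $\SW$ of all such words; we recall them in Section~\ref{word-sect}. A subset closed under these operators is a \emph{full subcrystal}. Up to isomorphism, the \emph{normal $\sqgl$-crystals} of \cite{MT} are the disjoint unions of full subcrystals.

Let $\HW(\cB)$ be the set of \emph{highest weight elements} of $\cB$, meaning those killed by every $e_i$. The main theorem of Marberg, Tong, and Yu \cite[Thm.~1.1]{MTY} says that each finite normal $\sqgl$-crystal has
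\begin{equation}\label{MTY-eq}
\ch(\cB)=\sum_{b\in\HW(\cB)}G_{\wt(b)}(x_1,\dots,x_n),
\end{equation}
where $G_\lambda$ is the signless symmetric Grothendieck polynomial. Two extensions of this identity have been conjectured, and we prove both.

The first is nonsymmetric. To a full subcrystal $\cC\subseteq\SW$ and an element $w$ of the symmetric group $\fS_n$, the paper \cite{MTY} attaches a \emph{square root Demazure crystal} $\cC_w\subseteq\cC$, which is all of $\cC$ when $w$ is the longest element $w_0$. It is conjectured there \cite[Conj.~4.12]{MTY} that $\ch(\cC_w)$ is always a sum of \emph{Lascoux polynomials} $\fL_\alpha$.

To describe the summands, let $\alpha\in\NN^n$. Form $\alpha\circ s_i$ by exchanging $\alpha_i$ and $\alpha_{i+1}$ if $\alpha_i>\alpha_{i+1}$, and otherwise let $\alpha\circ s_i=\alpha$. Set $\alpha\circ w=\alpha\circ s_{i_1}\circ\cdots\circ s_{i_k}$ for any reduced expression $w=s_{i_1}\cdots s_{i_k}$. Given a partition $\lambda\in\NN^n$, form $\sort_\lambda(\alpha)$ by putting the entries of $\alpha$ in positions $\{i:\lambda_i=k\}$ into weakly increasing order, separately for each $k>0$. When $S$ is highest weight, each $\lambda^j:=\wt(S_{j+1},\dots,S_m)$ is a partition, and we define
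\[
\alpha(S):=\sort_{\lambda^m}\cdots\sort_{\lambda^2}\,\sort_{\lambda^1}(\wt(S)).
\]

\begin{thm}\label{lascoux-thm}
If $\cC\subseteq\SW$ is a full subcrystal and $w\in\fS_n$ then
\[
\ch(\cC_w)=\sum_{S\in\HW(\cC)}\fL_{\alpha(S)\circ w}.
\]
\end{thm}

Taking $w=w_0$ gives back \eqref{MTY-eq} term by term. Our proof uses neither \eqref{MTY-eq} nor Hecke insertion. It comes from a formula for arbitrary flagged subsets of $\cC$ (Theorem~\ref{flag-thm}), which is proved by cancelling along crystal strings.

The closest earlier results are Yu's Demazure filtration of set-valued tableaux \cite{Yu} and the expansion of Grothendieck polynomials into Lascoux polynomials by Shimozono and Yu \cite{SY}. Marberg and Scrimshaw \cite{MS} extend the former to a square root of $\cB(\infty)$. Our cancellation is in the tradition of the Bender--Knuth proofs of Littlewood--Richardson rules \cite{IS,Stembridge}; see also \cite{Shimazaki}. Classical models for Theorem~\ref{flag-thm} appear in \cite{LLM,RS}.

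The second extension is shifted. For $n\geq2$, Marberg and Tong \cite{MT} add \emph{queer operators} $e_{\bar1}$ and $f_{\bar1}$ to $\SW$, and the subsets closed under all of the operators give the \emph{normal $\sqq$-crystals}. They conjectured \cite[Conj.~4.36]{MT} that the character of such a crystal is a sum of the \emph{$K$-theoretic Schur $P$-polynomials} $\GP_\lambda$ of Ikeda and Naruse \cite{IN}.

Call a word $S$ \emph{strictly lowest} if, whenever $i\in S_j$ and $i<n$, we have
\begin{equation}\label{strict-eq}
\wt(S_1,\dots,S_{j-1})_{i+1}\geq\wt(S_1,\dots,S_{j-1})_{i}+2.
\end{equation}
The reversal $\rev(\wt(S))$ of the weight is then a strict partition. Proposition~\ref{intrinsic-prop} restates this condition using only crystal operators and weights, so every normal $\sqq$-crystal $\cB$ has a well-defined set $\SLW(\cB)$ of strictly lowest elements.

\begin{thm}\label{GP-thm}
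If $\cB$ is a finite normal $\sqq$-crystal then
\[
\ch(\cB)=\sum_{b\in\SLW(\cB)}\GP_{\rev(\wt(b))}(x_1,\dots,x_n).
\]
\end{thm}

The key step is to show that a shifted $K$-theoretic jeu de taquin slide on a tableau with at most $n$ rows can be carried out by $\sqq$-crystal operators. Buch and Samuel \cite{BS} showed that slides preserve weak $K$-Knuth equivalence; see also \cite{HKPWZZ}. That does not suffice here, because a chain of such equivalences can pass through words needing more than $n$ rows. After this step, we finish with the infusion method of Thomas and Yong \cite{TY} and the Littlewood--Richardson rule of Clifford, Thomas, and Yong \cite{CTY}.

\subsection{The conjecture of Cho and Ikeda}

A \emph{hook word} is a sequence $w_1\geq\dots\geq w_k<w_{k+1}<\dots<w_l$ with $1\le k\leq l$. Let $\lambda$ be a strict partition. A \emph{decomposition tableau} \cite{GJKKK} is a filling of the shifted diagram of $\lambda$ by elements of $[n]$ whose rows $\rho_1,\rho_2,\dots$ are hook words, such that $\rho_r$ is a hook subword of maximal length in $\rho_{r+1}\rho_r$. Maximality forces every entry of $\rho_{r+1}$ to be smaller than the first entry of $\rho_r$.

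Let $\SDT_n(\lambda)$ consist of the fillings by nonempty subsets of $[n]$ for which every \emph{distribution}, meaning a choice of one element from each box, is a decomposition tableau. The word $\revrow(T)$ lists the entries of $T$ row by row, starting with the first row and reading each row from right to left. For $\ell(\lambda)\leq n$, let $L_\lambda$ be the filling with $\{n+1-r\}$ in every box of row $r$.

Marberg and Tong showed that the generating function of $\SDT_n(\lambda)$ is $\GP_\lambda$ plus an integer combination of higher terms $\GP_\mu$ \cite[Cor.~3.11]{MT}, and it was shown to be $G$-positive in \cite{MTY}. The identity below was conjectured by Cho and Ikeda \cite[Conj.~3.2]{MT}, and the connectedness was conjectured in \cite{MT}.

\begin{cor}\label{CI-cor}
If $\lambda$ is a strict partition and $n\geq 2$ then
\[
\GP_\lambda(x_1,\dots,x_n)=\sum_{T\in\SDT_n(\lambda)}x^{\wt(T)}.
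\]
When $\ell(\lambda)\leq n$, the $\sqq$-crystal $\SDT_n(\lambda)$ is connected.
\end{cor}

\begin{proof}
Both sides vanish if $\ell(\lambda)>n$, so assume $\ell(\lambda)\leq n$. Identify $T$ with $\revrow(T)$. The set $\SDT_n(\lambda)$ is closed under $e_i$ and $f_i$ for $i\in[n-1]$ by \cite[Thm.~4.18]{MT}. It is also closed under the queer operators. Indeed, a distribution of $e_{\bar1}(T)$ or $f_{\bar1}(T)$ is either a distribution of $T$, or arises from one by switching the first letter in $\{1,2\}$ of its reading word. This switch is a classical queer crystal operator, so it preserves decomposition tableaux \cite[Thm.~2.5]{GJKKK}.

Since $\lambda$ is strict, $L_\lambda$ lies in $\SDT_n(\lambda)$ and is strictly lowest. Conversely, suppose $T$ is strictly lowest and agrees with $L_\lambda$ in its first $r-1$ rows. Put $k=n+1-r$. Then all letters in row $r$ are at most $k$, and all letters read earlier exceed $k$. By \eqref{strict-eq}, a letter smaller than $k$ cannot occur in either of the first two boxes read from row $r$, so these boxes (or the only box) equal $\{k\}$. A hook word ending in $kk$ is weakly decreasing, so every box of row $r$ equals $\{k\}$. By induction $T=L_\lambda$.

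The identity now follows from Theorem~\ref{GP-thm}. By the same theorem, every connected component contains a strictly lowest element, so there is only one component.
\end{proof}

\subsection{A Littlewood--Richardson rule}

\begin{cor}
Let $n\geq2$ and let $\lambda,\mu,\nu$ be strict partitions with at most $n$ parts. The coefficient of $\GP_\nu$ in $\GP_\lambda\GP_\mu$ is the number of $T\in\SDT_n(\mu)$ such that the concatenation of $\revrow(L_\lambda)$ and $\revrow(T)$ is strictly lowest of weight $\rev(\nu)$.
\end{cor}

\begin{proof}
By Corollary~\ref{CI-cor}, the normal $\sqq$-crystal $\SDT_n(\lambda)\otimes\SDT_n(\mu)$ has character $\GP_\lambda\GP_\mu$. Prefixes of strictly lowest words are strictly lowest, so the first factor of a strictly lowest element must be $L_\lambda$. Now apply Theorem~\ref{GP-thm}.
\end{proof}

This is a set-valued form of the rule for Schur $P$-functions in \cite{GJKKK}. Other rules for the same coefficients appear in \cite{BS,CTY,PY}, and our derivation depends on the one in \cite{CTY}.

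\subsection{Future directions and outline}

We do not address the problems, raised in \cite{MTY}, of finding local axioms or a representation-theoretic source for normal square root crystals. We also leave open the conjecture in \cite{MT} that $\SDT_n(\lambda)$ has a unique highest weight element in the queer sense.

Section~\ref{prelim-sect} collects definitions. Section~\ref{lascoux-sect} proves Theorem~\ref{lascoux-thm}, and Section~\ref{GP-sect} proves Theorem~\ref{GP-thm}. Statement numbers for \cite{MTY} refer to its arXiv version.

\section{Square root crystals}\label{prelim-sect}

\subsection{Set-valued words}\label{word-sect}

The standard crystal $\bS_n$ consists of the nonempty subsets of $[n]$. For $i\in[n-1]$, the operator $e_i$ moves the intersection of a set with $\{i,i+1\}$ one step along
\[
\{i+1\}\to\{i,i+1\}\to\{i\},
\]
and $f_i$ moves it one step back. The value is $0$ when no such step exists. The set $\SW$ is the $m$th tensor power of $\bS_n\sqcup\{\varnothing\}$, under the usual tensor product of crystals in the conventions of \cite{BumpSchilling,MTY}.

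The standard bracketing rule for tensor products \cite[\S2.4]{BumpSchilling} takes the following form. The \emph{$i$-signature} of $S$ is obtained by writing, for $j=1,\dots,m$, the pair of symbols
\[
\lp\lp\quad\text{or}\quad\rp\lp\quad\text{or}\quad\rp\rp
\]
according as $S_j\cap\{i,i+1\}$ is $\{i+1\}$ or $\{i,i+1\}$ or $\{i\}$, and writing nothing if the intersection is empty. The first symbol of a pair is $\rp$ exactly when $i\in S_j$, and the second is $\lp$ exactly when $i+1\in S_j$. Match parentheses as usual. Then $e_i$ flips the first unmatched $\lp$ and $f_i$ flips the last unmatched $\rp$, with value $0$ if there is no such symbol.

Thus, along an \emph{$i$-string} $b_0\xrightarrow{f_i}b_1\xrightarrow{f_i}\cdots\xrightarrow{f_i}b_l$, the matched symbols do not change, and the unmatched symbols of $b_k$ read $\rp^{\,l-k}\lp^{\,k}$. We call $b_0$ the \emph{head} of the string.

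For $n\geq2$, the standard $\sqq$-crystal is $\bS_n$ with $e_{\bar1}=e_1$ and $f_{\bar1}=f_1$. On a word $S$, the operators $e_{\bar1}$ and $f_{\bar1}$ act in this way on the first entry $S_j$ that meets $\{1,2\}$, and give $0$ if there is none. A crystal of either type is \emph{normal} if each of its components is isomorphic to a component of some $\SW$.

\begin{lem}\label{hw-lem}
Suffixes of highest weight words are highest weight. If $T$ is highest weight, then $\lambda=\wt(T)$ is a partition, and a word $(A,T)$ with one more entry fails to be highest weight exactly when there is an $i$ with $i+1\in A$ and $\lambda_i=\lambda_{i+1}$.
\end{lem}

\begin{proof}
Being highest weight means having no unmatched $\lp$ in any signature, and this passes to suffixes. The $i$-signature of $T$ then has $2(\lambda_i-\lambda_{i+1})$ unmatched symbols $\rp$. The entry $A$ contributes at most two symbols $\lp$, and contributes at least one exactly when $i+1\in A$.
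\end{proof}

\subsection{Lascoux polynomials}

For $i\in[n-1]$ define
\[
\pi_i(f)=\frac{x_i(1+x_{i+1})f-x_{i+1}(1+x_i)\,s_if}{x_i-x_{i+1}}.
\]
These operators, written $\pi_i^K$ in \cite{MTY}, are idempotent and satisfy the braid relations. The Lascoux polynomials are determined by $\fL_\lambda=x^\lambda$ for partitions $\lambda$ and $\pi_i\fL_\alpha=\fL_{\alpha\circ s_i}$. One has $\fL_{\rev(\lambda)}=G_\lambda(x_1,\dots,x_n)$.

For $J\subseteq[n-1]$, let $\pi_J$ be the product of the $\pi_i$ along a reduced word for the longest element of $\langle s_i:i\in J\rangle$. Then $\pi_J\pi_i=\pi_J$ for $i\in J$. Also $\pi_J\fL_\alpha=\fL_\beta$, where $\beta$ is obtained by sorting $\alpha$ into weakly increasing order on each orbit of this subgroup in $[n]$.

A direct calculation \cite[Lem.~4.13]{MTY} shows that $\pi_i(x^{\wt(b_0)})=\sum_{k=0}^lx^{\wt(b_k)}$ for each $i$-string $b_0,\dots,b_l$. Since $\pi_i^2=\pi_i$, we obtain the following.

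\begin{lem}\label{string-lem}
The operator $\pi_i$ fixes the character of an $i$-string, and kills the character of an $i$-string with its head removed.
\end{lem}

\section{Lascoux positivity}\label{lascoux-sect}

\subsection{Flagged subsets}

A \emph{flag} is an integer sequence $\phi$ with $n\geq\phi_1\geq\dots\geq\phi_m\geq0$. For a full subcrystal $\cC\subseteq\SW$, let
\[
\cC^\phi=\{S\in\cC:S_j\subseteq[\phi_j]\text{ for all }j\}.
\]
For a highest weight word $S$ with $\lambda^j=\wt(S_{j+1},\dots,S_m)$, let
\[
J_j(S)=\{i:1\leq i<\phi_j\text{ and }\lambda^j_i=\lambda^j_{i+1}\}.
\]

\begin{thm}\label{flag-thm}
For every flag $\phi$ and full subcrystal $\cC\subseteq \SW$ we have
\[
\ch(\cC^\phi)=\sum_{S\in\HW(\cC)\cap\,\cC^\phi}\pi_{J_m(S)}\cdots\pi_{J_2(S)}\pi_{J_1(S)}\bigl(x^{\wt(S)}\bigr),
\]
and each summand is a Lascoux polynomial.
\end{thm}

\begin{proof}
For a word $T$, let $X_T$ be the set of elements of $\cC^\phi$ that end in $T$. Fix $j\in[m]$ and a highest weight word $T$ of length $m-j$. Let $\lambda=\wt(T)$ and $J=\{i:1\leq i<\phi_j,\ \lambda_i=\lambda_{i+1}\}$. We claim that
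\begin{equation}\label{step-eq}
\ch(X_T)=\pi_J\sum_{A}\ch\bigl(X_{(A,T)}\bigr),
\end{equation}
where the sum is over the sets $A\subseteq[\phi_j]$ for which $(A,T)$ is highest weight.

Let $i\in J$. The $i$-signature of $T$ is completely matched, so on $X_T$ the operators $e_i$ and $f_i$ change only the first $j$ entries. They involve only the letters $i$ and $i+1$, and $i+1\leq\phi_j\leq\dots\leq\phi_1$. Hence $X_T$ is a union of $i$-strings. By Lemma~\ref{string-lem}, $\ch(X_T)$ is fixed by $\pi_i$ for all $i\in J$, and so by $\pi_J$.

For $i\in J$, let $Y_i$ be the set of $S\in X_T$ such that $i$ is the largest element of $J$ with $i+1\in S_j$. By Lemma~\ref{hw-lem}, the set $X_T$ is the disjoint union of the sets $Y_i$ and the sets $X_{(A,T)}$ in \eqref{step-eq}.

Consider an $i$-string containing an element $S\in Y_i$. The second symbol contributed by $S_j$ is $\lp$, and everything after it is completely matched. It is therefore the last unmatched symbol. Along the string, this symbol is $\rp$ at the head and $\lp$ everywhere else. So entry $j$ contains $i+1$ for exactly the elements other than the head. Letters larger than $i+1$ do not change along the string, so the string meets $Y_i$ in exactly these elements. Lemma~\ref{string-lem} gives
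\[
\pi_J\ch(Y_i)=\pi_J\pi_i\ch(Y_i)=0,
\]
and \eqref{step-eq} follows.

Now begin with the empty word $T$ and apply \eqref{step-eq} for $j=m,m-1,\dots,1$. A word $S$ of length $m$ has $X_S=\{S\}\cap\cC^\phi$, so we arrive at the stated formula. The summands are Lascoux polynomials because $\wt(S)$ is a partition.
\end{proof}

\begin{rem}
If $m\geq1$ and every $\phi_j$ equals $n$, then $J_m(S)=[n-1]$, and the theorem is \eqref{MTY-eq}. If $\cC$ is the crystal of decreasing Hecke factorizations of a permutation \cite[Thm.~1.10]{MTY} and $\phi_j=m+1-j$ with $n=m$, then $\ch(\cC^\phi)$ is a Grothendieck polynomial. In this case we recover the Lascoux positivity proved in \cite{SY}.
\end{rem}

\subsection{Square root Demazure crystals}

We recall the definition of $\cC_w$ from \cite[\S4]{MTY}. Draw $S\in\SW$ as a pipe dream with rows $1,\dots,n$ from top to bottom and columns $1,\dots,m$ from left to right. Tile $(i,j)$ is a bump if $i\in S_j$ and a crossing otherwise. Label $i$ enters row $i$ from the left, and label $n+j$ enters column $j$ from below. A bump sends the label from the left upward and the label from below to the right. A crossing sends the larger label upward and the smaller one to the right.

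Reading the top edge from left to right, and then the right edge from top to bottom, gives a permutation $\sigma_S\in\fS_{m+n}$. Permute the values $1,\dots,n$ and the last $n$ positions of $\sigma_S$ so that both appear in decreasing order, and call the result $\bar\sigma_S$. Then
\[
\cC_w:=\{S\in\cC:\sigma_S=u\,\bar\sigma_S\,(1^m\times v)\text{ for some }u,v\in\fS_n\text{ with }v\leq w\text{ in Bruhat order}\}.
\]
We use two results of \cite{MTY}.
\begin{itemize}
\item[(D1)] The permutation $\bar\sigma_S$ is constant on connected components \cite[Cor.~4.7]{MTY}.
\item[(D2)] If $w(i)<w(i+1)$ then $\ch(\cC_{ws_i})=\pi_i\ch(\cC_w)$ \cite[Thm.~4.10]{MTY}.
\end{itemize}

Give label $n+j$ the \emph{color} $j$, and give the labels in $[n]$ the color $0$. Let $o_i(S)$ be the color leaving row $i$ on the right. By definition, $S\in\cC$ lies in $\cC_{\id}$ exactly when $o(S)=(o_1(S),\dots,o_n(S))$ is weakly decreasing. Let $c_i(S)$ be the largest $j$ with $i\in S_j$, or $0$ if there is none.

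\begin{lem}\label{color-lem}
Let $S\in\SW$.
\begin{enumerate}
\item[(a)] We have $o_i(S)\leq c_i(S)$, with equality if $c_i(S)>c_k(S)$ for all $k>i$.
\item[(b)] If $o(S)$ is weakly decreasing then $o(S)=c(S)$.
\item[(c)] If $S$ is highest weight then $o(S)$ is weakly decreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Only colors at most $j$ occur in column $j$. After the last bump in row $i$, the color moving right can only decrease, and if row $i$ has no bump then this color is $0$. This gives the inequality in (a). If $c_i>c_k$ for all $k>i$, then in each column $j\geq c_i$ the color $j$ passes through crossings up to row $i$. So color $c_i$ turns right at the bump $(i,c_i)$ and stays in row $i$.

For (b), set $o_{n+1}=0$ and assume by downward induction that $c_k=o_k$ for $k>i$. If $c_i>o_{i+1}$ then $o_i=c_i$ by (a). Otherwise $o_i\leq c_i\leq o_{i+1}\leq o_i$, and again $o_i=c_i$.

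For (c), Lemma~\ref{hw-lem} shows that $c_i>c_{i+1}$ whenever $c_{i+1}>0$. Hence $o(S)=c(S)$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lascoux-thm}]
By (D2) it suffices to treat $w=\id$, and we may assume that $\cC$ is connected. By (D1), the weakly decreasing rearrangement $\gamma$ of $o(S)$ is the same for all $S\in\cC$.

If $S\in\cC_{\id}$ then $c(S)=\gamma$ by Lemma~\ref{color-lem}(b). Conversely, suppose $S\in\cC$ has $c_i(S)\leq\gamma_i$ for all $i$. Then $o_i(S)\leq\gamma_i$ for all $i$ by Lemma~\ref{color-lem}(a). As $o(S)$ is a rearrangement of $\gamma$, the two are equal, so $S\in\cC_{\id}$. We conclude that
\[
\cC_{\id}=\cC^\phi\qquad\text{for the flag }\phi_j=|\{i:\gamma_i\geq j\}|.
\]

Every $S\in\HW(\cC)$ lies in this set and has $c(S)=\gamma$, by Lemma~\ref{color-lem}. So $\phi_j$ is the number of distinct letters in $S_j,\dots,S_m$. By Lemma~\ref{hw-lem} this number is $\ell(\lambda^j)$ or $\ell(\lambda^j)+1$, and in both cases
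\[
J_j(S)=\{i:\lambda^j_i=\lambda^j_{i+1}>0\}.
\]
Thus $\pi_{J_j(S)}\fL_\alpha=\fL_{\sort_{\lambda^j}(\alpha)}$, and Theorem~\ref{flag-thm} gives $\ch(\cC_{\id})=\sum_{S\in\HW(\cC)}\fL_{\alpha(S)}$.
\end{proof}

\begin{exa}
We abbreviate sets by strings of letters. The twelve-element component of $\bS_3^{\otimes4}$ drawn in \cite[\S2.1]{MTY} has highest weight elements $(3,1,2,1)$ and $(23,1,2,1)$. Their compositions $\alpha(S)$ are $(1,2,1)$ and $(2,2,1)$. The set $\cC_{\id}$ consists of these two words together with $(3,12,2,1)$ and $(3,2,2,1)$, and its character is $\fL_{(1,2,1)}+\fL_{(2,2,1)}$.

For $n=2$, the components of $(2,1,1)$ and $(1,2,1)$ are isomorphic, but their compositions are $(2,1)$ and $(1,2)$. So $\ch(\cC_w)$ really does depend on the embedding of $\cC$ in $\SW$.
\end{exa}

\section{$\GP$-positivity}\label{GP-sect}

From now on $n\geq2$. We write $W\sim W'$ when two words lie in the same component of the $\sqq$-crystal $\SW$.

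\subsection{Rows of a word}

Define \emph{row $r$} of a word $W$ to be
\[
R_r=\{j\in[m]:n+1-r\in W_j\}.
\]
A word is determined by its rows, and their sizes form the vector $\rev(\wt(W))$. We write $W+_ra$ for the word obtained by adding $a$ to row $r$. For $A\subseteq[m]$ let $A_{<a}=\{b\in A:b<a\}$, and define $A_{\leq a}$ and $A_{>a}$ similarly.

The operators $e_{n-r}$ and $f_{n-r}$ act on rows $A=R_r$ and $B=R_{r+1}$. We denote the relevant signature by $\langle A,B\rangle$. In it, the elements of $A\setminus B$, $A\cap B$, and $B\setminus A$ contribute $\lp\lp$, $\rp\lp$, and $\rp\rp$, respectively. The queer operators move the smallest element of $R_{n-1}\cup R_n$ between the last two rows.

The \emph{height} of a prefix of a signature is its number of symbols $\lp$ minus its number of symbols $\rp$. Write $A\prec B$ if there is an injection $g:B\to A$ with $g(b)<b$ for all $b$. Equivalently, $|A|\geq|B|$, and the $k$th smallest element of $A$ is less than the $k$th smallest element of $B$ for all $k\leq|B|$.

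\begin{lem}\label{inj-lem}
Let $A,B\subseteq[m]$.
\begin{enumerate}
\item[(a)] $\langle A,B\rangle$ has no unmatched $\rp$ if and only if $A\prec B$. It has at most one if and only if there is an injection $g:B\to A$ with $g(b)\leq b$ for all $b$.
\item[(b)] $\langle A,B\rangle$ has no unmatched $\lp$ if and only if there is an injection $g:A\to B$ with $g(a)>a$ for all $a$. It has at most one if and only if there is such an injection with $g(a)\geq a$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of unmatched symbols $\rp$ is the negative of the minimum height. The lowest height reached by the pair of $b\in B$ is $2(|A_{<b}|-|B_{\leq b}|)$, plus $1$ if $b\in A$. This is at least $0$ exactly when $|A_{<b}|\geq|B_{\leq b}|$, and at least $-1$ exactly when $|A_{\leq b}|\geq|B_{\leq b}|$. This proves (a). Part (b) follows by reversing the order of $[m]$ and exchanging $A$ and $B$.
\end{proof}

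Thus $W$ is \emph{lowest weight}, meaning killed by $f_1,\dots,f_{n-1}$, exactly when $R_1\prec\dots\prec R_n$. This says that its left-justified rows form an increasing tableau. Condition \eqref{strict-eq} says that the $k$th element of $R_{r+1}$, when it exists, exceeds the $(k+1)$st element of $R_r$, which must then also exist. So $W$ is strictly lowest exactly when its rows form an increasing tableau of straight shifted shape.

\begin{lem}\label{move-lem}
Let $W$ have rows $A=R_r$ and $B=R_{r+1}$, and let $i=n-r$.
\begin{enumerate}
\item[(a)] Let $a\in B\setminus A$. Suppose there is an injection $g:A_{<a}\to B_{<a}$ with $g(p)\geq p$, and that $A_{>a}\prec B_{>a}$. Then $f_i$ adds $a$ to row $r$.
\item[(b)] Let $a\in A\cap B$. Suppose there are injections $g:A_{<a}\to B_{<a}$ with $g(p)>p$ and $h:B_{>a}\to A_{>a}$ with $h(q)\leq q$. Then $f_i$ removes $a$ from row $r+1$.
\item[(c)] Let $x$ be smaller than all elements of $A\cup B$. Then $e_i^2(W+_rx)=W+_{r+1}x$ if and only if $A\prec B$.
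\item[(d)] Let $x$ be as in (c) and let $s\neq r$. If $f_i(W)=W'\neq0$, then $f_i(W+_sx)=W'+_sx$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{inj-lem}. In (a), the signature is $u\,\rp\rp\,v$, where $u$ has at most one unmatched $\lp$ and $v$ has no unmatched $\rp$. So the second displayed symbol is the last unmatched $\rp$.

In (b), the signature is $u\,\rp\lp\,v$, where $u$ has no unmatched $\lp$ and $v$ has at most one unmatched $\rp$. So the first displayed symbol is the last unmatched $\rp$.

In (c), the two symbols $\lp\lp$ contributed by $x$ are both unmatched exactly when $\langle A,B\rangle$ has no unmatched $\rp$. In (d), adding $x$ either leaves the signature unchanged or prepends $\rp\rp$.
\end{proof}

The next lemma lets us imitate the queer operators in rows other than the last two.

\begin{lem}\label{odd-lem}
Let $r\in[n-1]$, and let $x\in[m]$ be smaller than every element of rows $R_r,\dots,R_n$ of $W$. Suppose that some $z\in R_{r+1}$ satisfies
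\[
R_r\prec R_{r+1}\setminus\{z\}\prec R_{r+2}\prec\dots\prec R_n.
\]
Then $W+_rx\sim W+_{r+1}x$.
\end{lem}

\begin{proof}
We use downward induction on $r$. If $r=n-1$ then $e_{\bar1}^2(W+_rx)=W+_{r+1}x$. Let $r<n-1$, and put $A=R_{r+1}$ and $B=R_{r+2}$.

Since $A\setminus\{z\}\prec B$, all heights in $\langle A,B\rangle$ are nonnegative, and they are at least $2$ from the end of the pair of $z$ onward. For $k=1,2$, the $k$th unmatched $\lp$ is the last step from height $k-1$ to height $k$. Heights between pairs are even. So the first unmatched $\lp$ is the first symbol of the pair of some $y\in A\setminus B$, and the second is the second symbol of the pair of some $y'\in A$, where $y\leq y'\leq z$. Hence the word $W'=e_{n-r-1}^2(W)$ has
\[
A'=A\setminus\{y'\}\ \text{ in row }r+1\qquad\text{and}\qquad B\cup\{y\}\ \text{ in row }r+2.
\]

As $y'\leq z$ and $R_r\prec A\setminus\{z\}$, we have $R_r\prec A'$. We also have $A'\prec B$. Indeed, the heights in $\langle A,B\rangle$ are at least $2$ from the end of the pair of $y'$ onward. Deleting $y'$ from $A$ lowers these heights by $2$, leaves the heights before that pair unchanged, and replaces the pair by $\rp\rp$ or by nothing. So all heights remain nonnegative.

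Therefore $W'$ satisfies the hypothesis of the lemma for the index $r+1$, with $y$ in place of $z$. We obtain
\[
W+_rx\ \sim\ W'+_rx\ \sim\ W'+_{r+1}x\ \sim\ W'+_{r+2}x\ \sim\ W+_{r+2}x\ \sim\ W+_{r+1}x.
\]
The first and fourth steps use Lemma~\ref{move-lem}(d). The second and fifth use Lemma~\ref{move-lem}(c), with $R_r\prec A'$ and $A\prec B$ respectively. The third step is the inductive hypothesis.
\end{proof}

We can also now show that being strictly lowest is preserved by isomorphisms. Define $g_i=e_1^2e_2^2\cdots e_{i-1}^2$ and $h_i=e_2^2e_3^2\cdots e_i^2$, where $g_1$ and $h_1$ are the identity.

\begin{prop}\label{intrinsic-prop}
A word $S$ is strictly lowest if and only if it is lowest weight and
\begin{equation}\label{intrinsic-eq}
g_i\,g_i\,e_i^2(S)=e_{\bar1}^2\,h_i\,g_i(S)
\end{equation}
for every $i\in[n-1]$ with $\wt(S)_i>0$.
\end{prop}

\begin{proof}
Let $S$ be lowest weight and let $r=n-i$. Assume that $R_{r+1}\neq\varnothing$ and that rows $r+1,\dots,n$ form a shifted increasing tableau. Put $x=\min R_r$ and $z=\min R_{r+1}$. By induction on $i$, it suffices to show that \eqref{intrinsic-eq} holds exactly when $R_r\setminus\{x\}\prec R_{r+1}$.

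Delete $x$ from row $r$ and $z$ from row $r+1$, and let $S(p,q)$ be the result of reinserting them in rows $p$ and $q$. Thus $S=S(r,r+1)$. We have $R_r\setminus\{x\}\prec R_{r+1}\setminus\{z\}\prec R_{r+2}\prec\dots\prec R_n$. By Lemma~\ref{move-lem}(c) and (d), the operator $g_i$ sends $S$ to $S(r,n)$, then $h_i$ sends this to $S(n-1,n)$, and then $e_{\bar1}^2$ gives $S(n,n)$. In the same way, $g_i$ sends $S(r+1,r+1)$ to $S(n,r+1)$, and sends the latter to $S(n,n)$.

Crystal operators are injective where they are nonzero. So \eqref{intrinsic-eq} is equivalent to $e_i^2(S)=S(r+1,r+1)$, and Lemma~\ref{move-lem}(c) completes the proof.
\end{proof}

\subsection{Jeu de taquin}

We identify a strict partition with its shifted diagram, which consists of boxes $(i,j)$ with $i\leq j$ in matrix coordinates. Let $T$ be an increasing tableau of shifted skew shape $\nu/\mu$, with $\ell(\nu)\leq n$ and entries in $[m]$. Define $\word(T)\in\SW$ to be the word whose row $r$ is the set of entries in row $r$ of $T$.

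A \emph{slide} \cite{BS,CTY,TY} begins by placing dots in some set $C$ of removable corners of $\mu$. Then, for $a=1,\dots,m$ in turn, we simultaneously change each dot adjacent to an $a$ into an $a$, and each $a$ adjacent to a dot into a dot. Finally we erase the dots. The result is an increasing tableau $T'$ whose shape is contained in $\nu$ and has inner shape $\mu\setminus C$.

Extend $T$ and $T'$ by $-\infty$ on their inner shapes and by $+\infty$ beyond their outer shapes. Both arrays weakly increase along rows and columns, and the inequality between neighbors is strict if either value is finite. A dot in box $(i,j)$ is permanently filled by the smaller of the original entries to its right and below. A box holding $a$ acquires a dot only when its left or upper neighbor receives $a$. So, omitting terms for boxes that do not exist, we have the following.
\begin{itemize}
\item[(S1)] $T_{ij}\leq T'_{ij}\leq\min(T_{i,j+1},T_{i+1,j})$.
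\item[(S2)] If $T'_{ij}$ is finite and differs from $T_{ij}$, then $T'_{ij}\in\{T_{i,j+1},T_{i+1,j}\}$.
\item[(S3)] If $T_{ij}$ is finite and differs from $T'_{ij}$, then $T_{ij}\in\{T'_{i,j-1},T'_{i-1,j}\}$.
\end{itemize}

\begin{thm}\label{slide-thm}
If $T'$ is obtained from $T$ by a slide, then $\word(T)\sim\word(T')$.
\end{thm}

\begin{proof}
Order the boxes of $\nu$ row by row from the top, and from left to right in each row. For a box $(r,c)$, let $K$ be the word whose rows consist of the finite values of $T'$ in the boxes before $(r,c)$ and the finite values of $T$ in the boxes after $(r,c)$. Adding an infinite value to a row, or a value already present, is understood to do nothing.

For the first box we have $K+_rT_{rc}=\word(T)$, and for the last box we have $K+_rT'_{rc}=\word(T')$. The word $K+_rT'_{rc}$ for one box is the word $K+_rT_{rc}$ for the next. So it suffices to assume that $T_{rc}\neq T'_{rc}$ and to prove that $K\sim K+_ra$ for $a=T'_{rc}$ and for $a=T_{rc}$. We may assume that $a$ is finite and is not in row $r$ of $K$. By (S1), the values $T'_{rj}$ with $j<c$ are then smaller than $a$, and the values $T_{rj}$ with $j>c$ are larger than $a$. All injections below are defined on finite values only, and the required inequalities follow from (S1).

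\medskip
\emph{Case 1: $a=T'_{rc}$.} By (S2) we have $a=T_{r+1,c}$, so $r<n$ and $c>r$. Let $x=T'_{rr}<a$. Form $W$ from $K$ by deleting $x$ from row $r$ if $x$ is finite, and let $W=K$ if $x=-\infty$. Rows $r$ and $r+1$ of $W$ are the sets $A$ and $B$ of finite values in
\[
\{T'_{rj}:r<j<c\}\cup\{T_{rj}:j>c\}\qquad\text{and}\qquad\{T_{r+1,j}:j>r\}.
\]
The injections
\[
T'_{rj}\mapsto T_{r+1,j}\quad(r<j<c)\qquad\text{and}\qquad T_{r+1,j}\mapsto T_{rj}\quad(j>c)
\]
verify the hypotheses of Lemma~\ref{move-lem}(a). So $f_{n-r}(W)=W'$ for $W':=W+_ra$. If $x=-\infty$ then we are done.

Suppose $x$ is finite, and let $z=T_{r+1,r+1}$. Then $x\leq T_{r,r+1}<z\leq a$. So $x$ is smaller than everything in rows $r,\dots,n$ of $W'$, and $T$ does not take the value $-\infty$ below row $r$. The columns of $T$ show that $B\setminus\{z\}\prec R_{r+2}\prec\dots\prec R_n$. Also $A\prec B\setminus\{z\}$, by the injection
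\[
T_{r+1,j}\mapsto\begin{cases}T'_{r,j-1}&\text{if }r+2\leq j\leq c,\\ T_{rj}&\text{if }j>c,\end{cases}
\]
since $T'_{r,j-1}\leq T_{rj}<T_{r+1,j}$. These relations persist when $a$ is added to $A$. Hence Lemma~\ref{odd-lem} applies to both $W$ and $W'$. Using Lemma~\ref{move-lem}(d) for the middle step, we get
\[
K=W+_rx\ \sim\ W+_{r+1}x\ \sim\ W'+_{r+1}x\ \sim\ W'+_rx=K+_ra.
\]

\emph{Case 2: $a=T_{rc}$.} By (S3) we have $r>1$ and $a=T'_{r-1,c}$. Let $x=T'_{r-1,r-1}<a$. Form $W$ from $K$ by deleting $x$ from row $r-1$ if $x$ is finite, and let $W=K$ otherwise. Rows $r-1$ and $r$ of $W$ are the sets $A$ and $B$ of finite values in
\[
\{T'_{r-1,j}:j\geq r\}\qquad\text{and}\qquad\{T'_{rj}:r\leq j<c\}\cup\{T_{rj}:j>c\}.
\]
Put $W'=W+_ra$. The injections
\[
T'_{r-1,j}\mapsto T'_{rj}\quad(r\leq j<c)\qquad\text{and}\qquad T_{rj}\mapsto T'_{r-1,j}\quad(j>c)
\]
verify the hypotheses of Lemma~\ref{move-lem}(b) for rows $r-1$ and $r$ of $W'$. So $f_{n-r+1}(W')=W$. If $x=-\infty$ then we are done.

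Suppose $x$ is finite. Then $x<T'_{r-1,r}\leq T_{rr}$. So $x$ is smaller than everything in rows $r-1,\dots,n$ of $W'$, and none of the values used below is $-\infty$. We have $A\prec B$, by the injection
\[
T'_{rj}\mapsto T'_{r-1,j}\quad(r\leq j<c),\qquad T_{rj}\mapsto T'_{r-1,j-1}\quad(j>c).
\]
If $r<n$ then $B\prec R_{r+1}$, by the injection
\[
T_{r+1,j}\mapsto T'_{r,j-1}\quad(r<j\leq c),\qquad T_{r+1,j}\mapsto T_{rj}\quad(j>c).
\]
The columns of $T$ give $R_{r+1}\prec\dots\prec R_n$. Hence Lemma~\ref{odd-lem} applies to $W'$, with index $r-1$ and $z=a$. Using Lemma~\ref{move-lem}(c) and (d) for the first two steps, we get
\[
K=W+_{r-1}x\ \sim\ W+_rx\ \sim\ W'+_rx\ \sim\ W'+_{r-1}x=K+_ra.\qedhere
\]
\end{proof}

\subsection{Characters of queer square root crystals}

All polynomials below are in $x_1,\dots,x_n$. Write $x\oplus y=x+y+xy$ and $x\ominus y=(x-y)/(1+y)$, and let $\delta=(n-1,\dots,1,0)$. For a strict partition $\nu$ of length $\ell\leq n$ and a partition $\kappa\in\NN^n$, we have \cite[\S2 and Thm.~9.1]{IN}
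\[
\GP_\nu=\frac1{(n-\ell)!}\sum_{w\in\fS_n}w\Biggl[x^\nu\prod_{i\leq\ell}\prod_{j>i}\frac{x_i\oplus x_j}{x_i\ominus x_j}\Biggr]
\qquad\text{and}\qquad
G_\kappa=\sum_{w\in\fS_n}w\Biggl[\frac{x^{\delta+\kappa}}{\prod_{i<j}(x_i\ominus x_j)}\Biggr],
\]
while $\GP_\nu=0$ if $\ell>n$. Comparing these formulas gives the factorization of Ikeda and Naruse:
\begin{equation}\label{factor-eq}
\GP_{\delta+\kappa}=\GP_\delta\,G_\kappa,\qquad\text{where }\GP_\delta=\prod_{i<j}(x_i\oplus x_j).
\end{equation}

Suppose $U$ and $V$ are increasing tableaux of shifted shapes $\mu$ and $\nu/\mu$. Slide $V$ into the boxes holding the largest entry of $U$, then into those holding the next largest, and so on. The result is a tableau $\rect_U(V)$ of straight shape with the same set of entries as $V$. We need two known results.

\begin{itemize}
\item[(J1)] (Infusion; \cite[Thm.~3.1]{TY}, and \cite[\S3]{BS} for general posets.) Fix $\nu$. On the set of all such pairs $(U,V)$, with $\mu$ arbitrary, there is an involution $(U,V)\mapsto(P,U')$ with $P=\rect_U(V)$. In particular $U=\rect_P(U')$.

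\item[(J2)] (\cite{CTY}, using \cite{BR}; see also \cite{BS}.) Let $U$ be the superstandard tableau of shifted shape $\mu$, filled with $1,2,\dots,|\mu|$ row by row. Let $P$ be any increasing tableau of shifted shape $\lambda$. Then the number of increasing tableaux $U'$ of shape $\nu/\lambda$ with $\rect_P(U')=U$ is the coefficient $c^\nu_{\lambda\mu}$ in $\GP_\lambda\GP_\mu=\sum_\nu c_{\lambda\mu}^\nu\GP_\nu$.
\end{itemize}
The sources for (J2) state it, with alternating signs, for the $K$-theory of maximal orthogonal Grassmannians. The translation to $\GP$-functions is \cite[Cor.~8.1]{IN}.

\begin{proof}[Proof of Theorem~\ref{GP-thm}]
By normality and Proposition~\ref{intrinsic-prop}, we may assume that $\cB$ is a component of the $\sqq$-crystal $\SW$. In particular $\cB$ is a full $\sqgl$-subcrystal.

Reversing the entries of a word and replacing each letter $i$ by $n+1-i$ reflects all signatures. This operation interchanges $e_i$ with $f_{n-i}$ and reverses weights. Applying \eqref{MTY-eq} to the image of $\cB$, and using the symmetry of $G_\kappa$, we find that
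\[
\ch(\cB)=\sum_SG_{\rev(\wt(S))},
\]
where the sum is over the lowest weight elements $S\in\cB$.

Each of the first $n$ rows of the complement of the shifted shape $\delta$ begins in column $n$. So $V\mapsto\word(V)$ is a bijection from increasing tableaux of shifted shape $(\delta+\kappa)/\delta$, with entries in $[m]$, to lowest weight words of weight $\rev(\kappa)$. The shapes $\delta+\kappa$ are exactly the strict partitions $\nu\supseteq\delta$ with at most $n$ parts. By \eqref{factor-eq},
\[
\GP_\delta\cdot\ch(\cB)=\sum_{\ell(\nu)\leq n}N_\nu\,\GP_\nu,
\]
where $N_\nu$ counts the increasing tableaux $V$ of shape $\nu/\delta$, with entries in $[m]$, such that $\word(V)\in\cB$.

Let $U$ be the superstandard tableau of shape $\delta$. By (J1), the increasing tableaux $V$ of shape $\nu/\delta$ correspond bijectively to the pairs $(P,U')$ of total shape $\nu$ with $\rect_P(U')=U$, and under this bijection $P=\rect_U(V)$. By Theorem~\ref{slide-thm}, we have $\word(V)\in\cB$ if and only if $\word(P)\in\cB$. The words of the straight shifted tableaux $P$ are the strictly lowest words. Writing $\lambda(b)=\rev(\wt(b))$, we conclude from (J2) that
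\[
N_\nu=\sum_{b\in\SLW(\cB)}c^\nu_{\lambda(b),\delta}.
\]
Therefore
\[
\GP_\delta\cdot\ch(\cB)=\sum_{b\in\SLW(\cB)}\ \sum_{\ell(\nu)\leq n}c^\nu_{\lambda(b),\delta}\,\GP_\nu=\GP_\delta\sum_{b\in\SLW(\cB)}\GP_{\lambda(b)}.
\]
Cancelling the nonzero polynomial $\GP_\delta$ proves the theorem.
\end{proof}

\end{document}
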